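\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array,float}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\newcolumntype{L}{>{\raggedright\arraybackslash}X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\bs}{\mathbf{s}}

\title{Deterministic Fully Sparse Matrix Multiplication\\
from Constant-Size Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
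\maketitle

\begin{abstract}
We give a short, self-contained proof of Graia's theorem that fully sparse
matrix multiplication over any ring has a deterministic algorithm with the
optimal exponent. The earlier proof nests two compressed-sensing schemes,
which in turn rest on explicit expanders built from Parvaresh--Vardy codes.
Our proof uses no outside theorem. It needs only a few matrices of constant
size, which exist by a union bound and are decoded by exhaustive search. With
them, one pass of product-code decoding recovers a sparse product from smaller
sparse products. We repeat this reduction until the products are nearly dense,
and compute those by rectangular multiplication.
\end{abstract}

\section{Introduction}
When two matrices and their product all have few nonzero entries, one hopes to
multiply them much faster than dense matrices. For $\din,\dout\in[0,2]$, the
fully sparse matrix multiplication problem $(\din,\dout)$-FSMM asks for the
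list of nonzero entries of $AB$, given such lists for $A$ and $B$. All
dimensions are at most $n$, and we are promised that
$\nnz(A),\nnz(B)=O(n^{\din})$ and $\nnz(AB)=O(n^{\dout})$, with known implied
constants. Here $\nnz$ counts nonzero entries.

Because terms can cancel, it is hard to tell where the nonzero entries of $AB$
lie. The first optimal algorithms over general rings located them with
randomness~\cite{ABFK,BGGW}. Graia~\cite{Graia} recently reached the same
exponent deterministically. This paper proves that result, in full generality,
by an elementary argument.

\subsection{Main Results}
Write $\omega_{\din,R}(a,1,b)$ for the exponent of an
$n^a\times n\times n^b$ product over $R$ whose two factors have
$O(n^{\din})$ nonzeros (Definition~\ref{def:exponent}), and put
$$\beta_R(\din,\delta):=\max\Bigl\{\din,\
\max_{a,b\in[0,1],\ a+b=\delta}\omega_{\din,R}(a,1,b)\Bigr\}.$$

\begin{theorem}[{Graia~\cite[Theorem~1.1]{Graia}}]
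\label{thm:main}
For every associative ring $R$ with identity, all $\din,\dout\in[0,2]$ and
every $\eps>0$, some deterministic algorithm solves $(\din,\dout)$-FSMM over
$R$ exactly, using
$$O\bigl(n^{\beta_R(\din,\min\{\dout,2\din\})+\eps}\bigr)$$
ring and word operations.
\end{theorem}

Our contribution is the proof. It has three ingredients: cutting a matrix into
blocks (Lemma~\ref{lem:blocks}), a union bound (Lemma~\ref{lem:code}) and a
counting argument (Lemma~\ref{lem:sweep}). All three are proved here, and
citations serve only to give credit. The dense-input corollaries
in~\cite{Graia} use only the statement of the theorem, so they follow as
before.

\subsection{Previous Work}
Algorithms for sparse inputs go back to Gustavson~\cite{Gustavson} and to
Yuster and Zwick~\cite{YZ}. For sparse outputs, Iwen and Spencer~\cite{IS}
decoded the columns of $AB$ from $(HA)B$, where $H$ is a compressed-sensing
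matrix. Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK} obtained the
bound of Theorem~\ref{thm:main} with randomness, and deterministically for
nonnegative matrices. Bennett, Gajulapalli, Golovnev and Warton~\cite{BGGW}
gave a second randomized algorithm. They also gave a slower deterministic one,
which decodes the columns of the product and then the rows of the remaining
error.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is Graia's.
It runs an inner decoder within columns and an outer decoder across columns,
at geometrically growing sparsity scales. Both decoders come
from~\cite[Theorem~3.2]{BGGW}, which combines the recovery algorithm of
Berinde et al.~\cite{BGIKS} with the expanders of Guruswami, Umans and
Vadhan~\cite{GUV}. Table~\ref{tab:comparison} shows what replaces each part.

\begin{table}[H]
\centering
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
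\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{l L L}
\toprule
 & Graia~\cite{Graia} & This paper\\
\midrule
Measurements & Explicit lossless expanders (cited)
 & Constant-size matrices from a union bound\\
Basic decoder & Sublinear-time expander decoder (cited), reanalyzed on
 invalid inputs & Exhaustive search in constant time\\
Combining decoders & Nesting over a direct-product ring
 & One pass along each axis\\
Decoding errors & Carried between scales, with growing capacities
 & Gone at the end of each step\\
The case $\din<1$ & Inactive coordinates are removed first
 & Needs no separate treatment\\
\bottomrule
\end{tabularx}
\end{table}

Several of our ideas are borrowed. Recursing on a compressed, denser product
is the densification idea of~\cite{ABFK}, where the smaller product supplies a
superset of the support. The identity
$H(AB)G^{\mathsf T}=(HA)(BG^{\mathsf T})$ is used in~\cite{BFN,Graia}, and
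\cite{Graia} also caps the size of a decoder's output. Decoding one axis after
another is Elias's method for product codes~\cite{Elias}.
Lemma~\ref{lem:sweep} is its standard worst-case analysis together with a
running-time bound for sparse errors, and for two axes it is the two-pass
argument of~\cite{BGGW}. Lemma~\ref{lem:code} is the usual unique-neighbor
argument for random sparse parity checks~\cite{Gallager,SS}. Products of small
random expanders appear in hashing~\cite{Siegel,CPT}, and Kronecker-product
measurements appear in compressed sensing~\cite{DB,FLS}. What we add is the
observation that the syndromes needed by Elias's decoder are themselves
smaller sparse matrix products, so the same decoder can compute them. This is
why codes of constant size are enough.

\subsection{Technical Overview}
Let $C=AB$ and let $q$ be a large constant. Imagine a matrix $P$, with four
nonzeros per column, that shortens vectors by a factor of $q$ and from which
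any vector of density at most $q^{-3}$ can be decoded. If $C$ has density at
most $q^{-6}$, we can recover it from $PC$ and $CP^{\mathsf T}$. First decode
every column. At most a $q^{-3}$ fraction of the columns come out wrong, so
every row of the error is sparse enough to be decoded in turn. Now
$$PC=(PA)B\qquad\text{and}\qquad CP^{\mathsf T}=A(BP^{\mathsf T})$$
are again sparse products. They have $q$ times fewer positions than $C$ and at
most four times as many nonzeros. We can therefore recurse until the products
are nearly dense, at which point rectangular multiplication is affordable.

To avoid constructing and decoding a large $P$, we write the row and column
indices in a large constant base. This turns $C$ into an array with
$O(\log n)$ axes, each of constant length. The argument above works for any
number of axes, and now $P$ has constant size. Compressions along different
axes commute, so the recursion meets few distinct subproblems, and we solve
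each of them once.

Section~\ref{sec:prelim} provides the small matrices.
Section~\ref{sec:recovery} carries out the recursion for an arbitrary sparse
array, and Section~\ref{sec:main} applies it to $AB$.
Section~\ref{sec:optimality} recalls why the exponent is best possible.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and computational model.}
We work in the model of~\cite{Graia}. Ring operations, zero tests and
operations on $O(\log n)$-bit words have unit cost. Matrices and arrays are
kept as sorted lists of their nonzero entries, so adding them costs one sort.
We write $[s]=\{1,\dots,s\}$, and $\supp(X)$ is the set of positions where $X$
is nonzero. Integers are read in $R$ as multiples of the identity.

\begin{definition}
\label{def:exponent}
$\omega_{\din,R}(a,1,b)$ is the infimum of those $\gamma$ for which a
deterministic algorithm multiplies an $\lceil n^a\rceil\times n$ matrix by an
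$n\times\lceil n^b\rceil$ matrix, each with $O(n^{\din})$ nonzeros, in
$O(n^\gamma)$ operations. Input and output are sparse lists.
\end{definition}

Fix an integer constant $\ell\ge6$, to be chosen from $\eps$ at the very end,
and let $q:=4^\ell$. By padding with zeros, which increases $n$ by a constant
factor, we may assume that $A$ and $B$ are $n\times n$, that $n=q^{\ell m}$
for an integer $m$, and that $n$ exceeds any given constant. Put
$$\lambda:=q^m=n^{1/\ell},\qquad \delta:=\min\{\dout,2\din\},\qquad
\beta:=\beta_R(\din,\delta).$$
Implied constants may depend on $\ell$, and $\tO$ also hides powers of
$\log n$. We can afford to lose any absolute constant power of $\lambda$, and
we do not optimize these powers. The first lemma says that a product with
about $n^\delta$ output positions is affordable.

\begin{lemma}
\label{lem:blocks}
Let $X\in R^{r\times n}$ and $Y\in R^{n\times c}$ have
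$O(\lambda n^{\din})$ nonzeros each, where $1\le r,c\le n$ and
$rc\le\lambda^9n^\delta$. Then $XY$ can be computed in
$\tO(\lambda^{21}n^\beta)$ operations.
\end{lemma}

\begin{proof}
Let $i,j\ge0$ be the least integers with $r\le\lambda^{i+10}$ and
$c\le\lambda^{j+10}$. Then $\lambda^i\le r$ and $\lambda^j\le c$, so
$i,j\le\ell$. Also $\lambda^{i+j}\le n^\delta$. This is clear when $i=j=0$,
and if, say, $i>0$, then $\lambda^{i+9}<r$ gives
$\lambda^{i+j}<rc/\lambda^9$. Hence $(i/\ell,j/\ell)$ can be increased to a
pair $(a,b)\in[0,1]^2$ with $a+b=\delta$. By zero padding and the definition
of $\beta$, a $\lambda^i\times n\times\lambda^j$ product with at most
$n^{\din}$ nonzeros per factor costs
$O(n^{\beta+1/\ell})=O(\lambda n^\beta)$. There are constantly many pairs
$(i,j)$, and we fix one such algorithm for each.

Cut $X$ into at most $\lambda^{10}$ blocks of at most $\lambda^i$ rows, and
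split the list of each block into pieces of at most $n^{\din}$ entries. This
gives $O(\lambda^{10}+\lambda)$ pieces in all. Do the same for $Y$ with blocks
of at most $\lambda^j$ columns. Multiply all $O(\lambda^{20})$ pairs of pieces
and add the results in their proper positions.
\end{proof}

\subsection{Sparse recovery in constant dimension.}

\begin{lemma}
\label{lem:code}
For each $s\in\{q,q^2,\dots,q^\ell\}$ there are an $(s/q)\times s$ integer
matrix $P_s$ with at most four nonzeros per column, and a map
$\Dec_s\colon R^{s/q}\to R^s$ computable in $O(1)$ operations, such that
\begin{enumerate}
\item $\Dec_s(P_sx)=x$ for every $x\in R^s$ with $\nnz(x)\le s/q^3$;
\item $\nnz(\Dec_s(y))\le s/q^3$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each column, throw four balls independently and uniformly into the $s/q$
rows, and let each entry of $P_s$ count its balls. Call a set of $k$ columns
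\emph{bad} if $1\le k\le2s/q^3$ and no row holds exactly one of its $4k$
balls. The balls of a bad set occupy at most $2k$ rows, so at least $2k$ of
them land in the row of an earlier one. Each ball does so with conditional
probability at most $4kq/s$. Since $q\ge4096$, the expected number of bad sets
of size $k$ is at most
$$\binom sk2^{4k}\Bigl(\frac{4kq}{s}\Bigr)^{2k}
\le\Bigl(\frac{256e\,q^2k}{s}\Bigr)^k
\le\Bigl(\frac{512e}{q}\Bigr)^k<2^{-k}.$$
These expectations sum to less than $1$, so some outcome has no bad set. We
find one by exhaustive search, in constant time.

Suppose that $x$ is supported in a known set $S$ with
$1\le|S|\le2s/q^3$. Some row holds exactly one ball of $S$, say from column
$j$, and that entry of $P_sx$ equals $x_j$. Subtract the contribution of
$x_j$, delete $j$ from $S$, and repeat. This \emph{peeling} computes $x$ from
$P_sx$ by a fixed sequence of subtractions. In particular $P_sx=0$ forces
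$x=0$, so $P_s$ is injective on vectors with at most $s/q^3$ nonzeros.

On input $y$, the decoder runs the peeling for every set $S$ with
$|S|\le s/q^3$. It returns a result $z$ with $P_sz=y$ if it finds one, and
returns $0$ otherwise. Property~2 is immediate. Property~1 holds because
$S=\supp(x)$ is tried and, by injectivity, no other result is accepted.
\end{proof}

\subsection{Arrays and their sketches.}
Let $1\le d=O(\log n)$. A \emph{shape} is a tuple
$\bs=(s_1,\dots,s_d)\in\{1,q,\dots,q^\ell\}^d$, and its \emph{volume} is
$\vol(\bs):=s_1\cdots s_d$. An \emph{array} of shape $\bs$ is a map
$X\colon[s_1]\times\dots\times[s_d]\to R$. An \emph{$i$-line} of $X$ is the
vector in $R^{s_i}$ obtained by fixing all coordinates except the $i$th.

If $s_i>1$, let $\partial_iX$ be the array obtained by applying $P_{s_i}$ to
every $i$-line of $X$. The map $\partial_i$ is additive and divides the $i$th
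side by $q$. Each nonzero of $X$ contributes to at most four entries, so
$\nnz(\partial_iX)\le4\nnz(X)$, and $\partial_iX$ can be computed in
$\tO(1+\nnz(X))$ operations. For $i\ne j$ we have
$\partial_i\partial_j=\partial_j\partial_i$, because both replace every
two-dimensional slice $Z$ along the axes $i,j$ by
$P_{s_i}ZP_{s_j}^{\mathsf T}$.

Let $C$ have the largest shape $(q^\ell,\dots,q^\ell)$. By commutativity, all
sequences of these maps that lead from $C$ to the shape $\bs$ give the same
array. We call it the \emph{sketch} $C_{\bs}$. Such a sequence has at most
$\ell d$ steps, so
\begin{equation}
\label{eq:sparse}
\nnz(C_{\bs})\le4^{\ell d}\nnz(C)=q^d\nnz(C).
\end{equation}

\section{Recursive Deterministic Recovery}
\label{sec:recovery}
In this section $C$ is any unknown array of the largest shape with
$\nnz(C)\le K$, where $K\ge1$. Algorithm~\ref{alg:recover} requests the small
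sketches of $C$ and computes every other sketch from smaller ones. We call the
loop over $i$ a \emph{sweep}.

\medskip
\begin{algorithm}[H]
\caption{Recovering a sparse array from its small sketches}
\label{alg:recover}
\DontPrintSemicolon
\ForEach{shape $\bs$, in order of increasing volume}{
  \eIf{$\vol(\bs)\le q^{4d}K$}{
    Request $C_{\bs}$ and store it\;
  }{
    $D\leftarrow$ the zero array of shape $\bs$\;
    \For{$i=1,\dots,d$ with $s_i>1$}{
      $W\leftarrow\partial_iC_{\bs}-\partial_iD$
      \tcp*{$\partial_iC_{\bs}$ is a stored, smaller sketch}
      \ForEach{nonzero $i$-line $y$ of $W$}{
        Add $\Dec_{s_i}(y)$ to the corresponding $i$-line of $D$\;
      }
    }
    Store $D$ as $C_{\bs}$\;
  }
}
\Return the sketch of the largest shape\;
\end{algorithm}

\begin{lemma}
\label{lem:sweep}
Let $X$ be an array of shape $\bs$ with
$\nnz(X)\le k\le\vol(\bs)/q^{3d}$, where $k\ge1$. Given the arrays
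$\partial_iX$, a sweep ends with $D=X$ and uses $\tO(2^dk)$ operations.
\end{lemma}

\begin{proof}
Put $t_i:=s_i/q^3$. Let $E_i$ be the error $X-D$ after pass $i$, with $E_0=X$.
In pass $i$ we have $W=\partial_iE_{i-1}$. As $\Dec_{s_i}(0)=0$, the pass
replaces every $i$-line $x$ of the error by $x-\Dec_{s_i}(P_{s_i}x)$. By
Lemma~\ref{lem:code}, a line with at most $t_i$ nonzeros becomes zero. Any
other line gains at most $t_i$ nonzeros, so its support at most doubles. Both
statements also hold when $s_i=1$ and the pass is skipped, since then $t_i<1$.

It follows that $\nnz(E_i)\le2^ik$. Thus $D$ and $W$ always have $O(2^dk)$
nonzeros, which gives the running time.

For correctness, let $U_i$ be the set of suffixes $(u_{i+1},\dots,u_d)$ of the
positions $(u_1,\dots,u_d)\in\supp(E_i)$. Suppose that $i\ge1$ and $v\in U_i$.
Some $i$-line with suffix $v$ is nonzero in $E_i$, so it had more than $t_i$
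nonzeros in $E_{i-1}$. These give more than $t_i$ distinct elements $(u_i,v)$
of $U_{i-1}$. Hence $|U_{i-1}|>t_i|U_i|$ whenever $U_i$ is nonempty. If
$E_d\ne0$, then $U_d$ consists of the empty suffix, and we reach the
contradiction
\[
\nnz(X)=|U_0|>t_1\cdots t_d=\vol(\bs)/q^{3d}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:recover}
Algorithm~\ref{alg:recover} returns $C$. It requests at most $q^d$ sketches,
each of volume at most $q^{4d}K$, and performs $\tO(q^{3d}K)$ other
operations.
\end{theorem}

\begin{proof}
By~\eqref{eq:sparse}, every sketch has at most $k:=q^dK$ nonzeros. A sketch
that is not requested has volume greater than $q^{3d}k$, so
Lemma~\ref{lem:sweep} applies to it. By induction on the volume, every stored
sketch is correct, and the last one is $C$. There are $(\ell+1)^d\le q^d$
shapes, and each sweep costs $\tO(2^dk)\le\tO(q^{2d}K)$.
\end{proof}

\section{Proof of Main Result}
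\label{sec:main}
It remains to see that a small sketch of $AB$ is a product of the kind covered
by Lemma~\ref{lem:blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over the zero ring the output is empty, so let $R\ne0$. Then
$\beta\ge\delta$. Indeed, $\delta/2\le\min\{1,\din\}$, and a column of
$\lceil n^{\delta/2}\rceil$ ones times a row of as many ones has at least
$n^\delta$ nonzeros to write. Hence
$\omega_{\din,R}(\delta/2,1,\delta/2)\ge\delta$.

Let $C:=AB$. The promise and the inequality $\nnz(C)\le\nnz(A)\nnz(B)$ give
$\nnz(C)=O(n^\delta)$. Set $K:=\lambda^{\lfloor\ell\delta\rfloor+1}$. Since
$n^\delta=\lambda^{\ell\delta}=o(K)$ and $n$ is large,
$$\nnz(C)\le K\le\lambda n^\delta.$$
Write each row index and each column index as $m$ digits in base $q^\ell$.
This makes $C$ an array of the largest shape with $d=2m$ axes, the first $m$
for rows and the last $m$ for columns. Note that $q^d=\lambda^2$. By
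Theorem~\ref{thm:recover}, we obtain $C$ in $\tO(\lambda^7n^\delta)$
operations from at most $\lambda^2$ sketches, each of volume at most
$\lambda^9n^\delta$.

Consider a requested sketch $C_{\bs}$, viewed as a matrix with
$r=s_1\cdots s_m\le n$ rows and $c=s_{m+1}\cdots s_{2m}\le n$ columns. On a
row axis, $\partial_i$ is left multiplication by a matrix of the form
$I\otimes P_s\otimes I$. On a column axis it is right multiplication by the
transpose of such a matrix. By associativity,
$$C_{\bs}=H(AB)G^{\mathsf T}=(HA)(BG^{\mathsf T}),$$
where each of $H$ and $G$ is a product of at most $\ell m$ such matrices. We
never write down $H$ or $G$. We apply their factors one at a time to the lists
of $A$ and $B$, each factor acting on a single digit of the index. Every step
multiplies the number of nonzeros by at most four, and $4^{\ell m}=\lambda$.
So $HA$ and $BG^{\mathsf T}$ have $O(\lambda n^{\din})$ nonzeros and take
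$\tO(\lambda n^{\din})$ operations to form. Since
$rc=\vol(\bs)\le\lambda^9n^\delta$, Lemma~\ref{lem:blocks} multiplies them in
$\tO(\lambda^{21}n^\beta)$ operations.

As $\din\le\beta$ and $\delta\le\beta$, the total cost is
$$\tO\bigl(\lambda^7n^\delta+\lambda^2(\lambda n^{\din}
+\lambda^{21}n^\beta)\bigr)=\tO\bigl(n^{\beta+23/\ell}\bigr).$$
Choosing $\ell\ge6$ with $\ell>23/\eps$ makes this $O(n^{\beta+\eps})$.
\end{proof}

\section{Optimality}
\label{sec:optimality}
For $R\ne0$ the exponent $\beta$ cannot be lowered. We recall the known
reason~\cite{BGGW,Graia}. Reading the input costs $\Omega(n^{\din})$.
Moreover, if $a,b\in[0,1]$ and $a+b=\delta$, then an
$n^a\times n\times n^b$ product has only $O(n^\delta)$ output positions. When
its factors have $O(n^{\din})$ nonzeros, it is therefore an instance of
$(\din,\dout)$-FSMM. So every deterministic FSMM algorithm has exponent at
least $\omega_{\din,R}(a,1,b)$.

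\section{Conclusion}
The optimal deterministic exponent for fully sparse matrix multiplication
follows from codes of constant size and one decoding pass along each axis. The
simplification has a price in quantities that the theorem does not measure.
Our decoder searches through subsets of up to $4^{\ell^2}$ columns, so the
constant depending on $\eps$ is very large. We also use $n^{O(\eps)}$
rectangular products, where Graia's algorithm uses $O(\log n)$. It would be
interesting to find an equally elementary deterministic reduction whose total
overhead is polylogarithmic.

\begin{thebibliography}{99}
\small

\bibitem{ABFK}
A.~Abboud, K.~Bringmann, N.~Fischer and M.~K\"unnemann.
The time complexity of fully sparse matrix multiplication.
In \emph{SODA}, pages 4670--4703, 2024. arXiv:2309.06317.

\bibitem{BGGW}
H.~Bennett, K.~Gajulapalli, A.~Golovnev and E.~Warton.
Output-sparse matrix multiplication using compressed sensing.
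arXiv:2508.10250, 2025.

\bibitem{BGIKS}
R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff and M.~J. Strauss.
Combining geometry and combinatorics: A unified approach to sparse signal
recovery. arXiv:0804.4666, 2008.

\bibitem{BFN}
K.~Bringmann, N.~Fischer and V.~Nakos.
Robustifying sparse matrix multiplication. arXiv:2607.01427, 2026.

\bibitem{CPT}
T.~Christiani, R.~Pagh and M.~Thorup.
From independence to expansion and back again.
In \emph{STOC}, 2015. arXiv:1506.03676.

\bibitem{DB}
M.~F. Duarte and R.~G. Baraniuk.
Kronecker compressive sensing.
\emph{IEEE Transactions on Image Processing}, 21(2), 2012.

\bibitem{Elias}
P.~Elias. Error-free coding.
\emph{Transactions of the IRE Professional Group on Information Theory},
4:29--37, 1954.

\bibitem{FLS}
S.~Friedland, Q.~Li and D.~Schonfeld.
Compressive sensing of sparse tensors. arXiv:1305.5777, 2013.

\bibitem{Gallager}
R.~G. Gallager. Low-density parity-check codes.
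\emph{IRE Transactions on Information Theory}, 8(1), 1962.

\bibitem{Graia}
O.~Graia. Optimal deterministic fully sparse matrix multiplication.
arXiv:2608.18496, 2026.

\bibitem{GUV}
V.~Guruswami, C.~Umans and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{Journal of the ACM}, 56(4), 2009.

\bibitem{Gustavson}
F.~G. Gustavson.
Two fast algorithms for sparse matrices: Multiplication and permuted
transposition. \emph{ACM Transactions on Mathematical Software}, 4(3), 1978.

\bibitem{IS}
M.~A. Iwen and C.~V. Spencer.
A note on compressed sensing and the complexity of matrix multiplication.
\emph{Information Processing Letters}, 109(10), 2009.

\bibitem{Siegel}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem{SS}
M.~Sipser and D.~A. Spielman. Expander codes.
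\emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem{YZ}
R.~Yuster and U.~Zwick. Fast sparse matrix multiplication.
\emph{ACM Transactions on Algorithms}, 1(1):2--13, 2005.

\end{thebibliography}

\end{document}
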